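# Learning in Bayesian Stackelberg Games From the Follower's Actions Alone

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a leader who repeatedly commits against a follower with a random private type. The leader knows neither the payoffs of the types nor their distribution, and observes only the follower's action. Bollini et al. (2026) showed that, under this *action feedback*, the regret can be exponential in the bit-complexity $L$ of the payoffs. We determine exactly which distributions cause this failure: those under which two disjoint nonempty sets of types are equally likely. For every other distribution, and hence for almost all of them, a single algorithm has regret $\widetilde O(\sqrt{LT})$ plus a term that is linear in $L$ and independent of $T$. We also give tight regret bounds in terms of how close the distribution is to such a tie, and we show that the optimal expected regret for a randomly perturbed distribution is $\widetilde\Theta(T^{2/3})$. The hidden factors are polynomial when the leader has a constant number of actions.

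## 1 Introduction

In a *Stackelberg game* (SG), a leader announces a mixed strategy and a follower best responds to it. This pattern appears in pricing, security, and contracting. The leader often faces a population rather than one opponent. This is modeled by a *Bayesian* SG (BSG), in which the follower's payoffs depend on a private type drawn from a *prior* (Conitzer and Sandholm, 2006).

A leader who does not know the game can try to learn it over $T$ rounds of play, and is then judged by the *regret* against an optimal commitment. The first no-regret algorithms for BSGs took the payoffs of every type as input (Balcan et al., 2015, 2025; Personnat et al., 2026). Bollini et al. (2026) removed this requirement. They obtain $\widetilde O(\sqrt T)$ regret under *type feedback*, where the type is disclosed after every round. Under *action feedback*, where only the response is seen, they prove a lower bound that is exponential in the bit-complexity of the payoffs.

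Since types are private, action feedback is usually all that a leader has. The known hard instances use three equally likely types that trade actions among themselves, so that the distribution of the observed action does not move. We show that such exact cancellation is the only obstacle, and that **action feedback suffices for almost every prior**.

### 1.1 Original Contributions

Let there be $m$ leader actions, $n$ follower actions, and $K$ types, with $L$-bit payoffs and prior $\mu$. Define

$$g_\theta(\mu):=\min\{|\mu(A)-\mu(B)| : A,B\text{ disjoint sets of types},\ \theta\in A\},\qquad g(\mu):=\min_\theta g_\theta(\mu).$$

Thus $g(\mu)>0$ exactly when the subset sums of $\mu$ are distinct, which fails only on finitely many hyperplanes. Throughout, $\Lambda$ denotes a factor of the form $(Kmn\log T)^{O(m)}$, possibly different at each occurrence.

- **A dichotomy.** If $g_\theta(\mu)=0$ for some $\theta$, every algorithm has regret $\Omega(\mu_\theta\min\{T,2^{L/4}\})$ on some game with prior $\mu$. Otherwise, one algorithm that is told nothing about $\mu$ or the follower's payoffs has regret at most $\Lambda\sqrt{LT}+L/g(\mu)^4$. The exponent $4$ is optimal.

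- **The regret of each prior.** Suppose that $L\gtrsim\log T$ and that no type has probability close to one. Up to a factor $\Lambda$ and an additive $\Lambda\sqrt{LT}$, the minimax regret over games with prior $\mu$ is
$$\Gamma_T(\mu):=\max_\theta\ \mu_\theta\min\{T,\ L/g_\theta(\mu)^2\}.$$

- **Smoothed priors.** If the payoffs are arbitrary and the prior is then perturbed at scale $\sigma$, the optimal expected regret is $(T/\sigma)^{2/3}$, up to a factor $\Lambda L^{1/3}$. For constant $m$ this is polynomial in $K$, even though $g(\mu)\le 1/(2^K-1)$ for every prior.

- **Extensions.** The first and third upper bounds remain polynomial when $n$, rather than $m$, is constant. Moreover, one generic noisy bit about the type gives $\widetilde O(\sqrt T)$ regret for *every* prior.

Our algorithm never identifies a type. It finds the hyperplanes across which the *distribution* of responses jumps, each by one noisy binary search along a carefully chosen segment. Convexity then certifies that no important type changes its action elsewhere.

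### 1.2 Related Works

The closest work is that of Bollini et al. (2026). We adopt their scheme of epochs that halve an accuracy parameter and prune the decision space, and our lower bounds build on their idea of hiding the optimum behind types that cancel. Their algorithm learns each type separately, which requires type feedback.

For a single type, Letchford et al. (2009) introduced binary search for separating hyperplanes. Peng et al. (2019) and Bacchiocchi et al. (2025a) certify a best-response region by testing points at or near its vertices, an idea that we reuse. Peng et al. also show that no bound polynomial in both $m$ and $n$ is possible. Cesa-Bianchi et al. (2019) and Bacchiocchi et al. (2025b) locate jumps by noisy bisection in one dimension, where monotonicity excludes cancellation.

Jagabathula and Shah (2008) use the absence of small integer relations among mixture weights to identify a distribution over rankings. Gandikota et al. (2020) recover mixtures of linear classifiers from anonymous answers. Vurankaya and Topcu (2026) avoid the lower bound of Bollini et al. in a binary-action persuasion problem, where the sender observes a state correlated with the receiver's information. Smoothed analysis is due to Spielman and Teng (2004).

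## 2 Preliminaries

### 2.1 Bayesian Stackelberg Games

The leader chooses a *commitment* $x$ in the simplex $\Delta\subset\mathbb R^m$, and the follower chooses one of $n$ actions, where $m,n\ge2$. There are $K$ types, and type $\theta$ has probability $\mu_\theta>0$. The utilities $u^{\mathrm L}(x,a)$ and $u^{\mathrm F}_\theta(x,a)$ are linear in $x$, with coefficients in $[0,1]$.

Type $\theta$ plays a best response $b_\theta(x)$. It breaks ties in favor of the leader, and any remaining ties by a fixed order. We call $(b_\theta(x))_\theta$ the *profile* at $x$. The *response distribution* and the leader's expected utility are

$$p_a(x):=\sum_{\theta:\,b_\theta(x)=a}\mu_\theta,\qquad u^{\mathrm L}(x):=\sum_a p_a(x)\,u^{\mathrm L}(x,a).$$

The tie-breaking rule makes $u^{\mathrm L}$ upper semicontinuous, so it attains a maximum $\mathrm{OPT}$. A commitment is *$\epsilon$-optimal* if $u^{\mathrm L}(x)\ge\mathrm{OPT}-\epsilon$.

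The *forms of $\theta$* are the linear functions $u^{\mathrm F}_\theta(\cdot,a)-u^{\mathrm F}_\theta(\cdot,a')$ and $u^{\mathrm L}(\cdot,a)-u^{\mathrm L}(\cdot,a')$, one of each kind for every pair of actions. Their signs, taken in $\{-,0,+\}$, determine $b_\theta$. The *separating forms* are the forms of all types together with the coordinates $x_i$. There are at most $N:=(K+1)\binom n2+m$ of them. By the standard count for hyperplane arrangements, their signs divide $\Delta$ into at most $M:=(2N+1)^{m-1}$ *sign classes*. The profile is constant on each class.

### 2.2 On the Representation of Numbers

Every payoff is a fraction whose numerator and denominator take at most $L$ bits in total. After clearing denominators, each separating form is $x\mapsto\langle w,x\rangle$ for an integer vector with $\|w\|_\infty\le2^{2mL}$. The prior may be any real vector.

### 2.3 Online Learning in Bayesian Stackelberg Games

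The leader knows their own payoffs and $m,n,K,L,T$, with $T\ge2$. In round $t$ the leader commits to $x_t$, a fresh type $\theta_t\sim\mu$ is drawn, and the leader observes only $b_{\theta_t}(x_t)$. The regret is

$$R_T:=T\cdot\mathrm{OPT}-\mathbb E\Big[\sum_{t\le T}u^{\mathrm L}(x_t)\Big].$$

The *gap of $\theta$ in a game* measures how little the feedback can move when $\theta$ changes its action:

$$\gamma_\theta:=\min\{\|p(x)-p(y)\|_\infty: b_\theta(x)\ne b_\theta(y)\}.$$

We set $\gamma_\theta:=1$ if $b_\theta$ is constant, and $\gamma:=\min_\theta\gamma_\theta$.

**Lemma 2.1.**

1. Each set $\{x:b_\theta(x)=a\}$ is convex.
2. If $b_\theta(x)\ne b_\theta(y)$, then some coordinate of $p(x)-p(y)$ equals $\mu(A)-\mu(B)$, where $A\ni\theta$ and $B$ are disjoint and depend only on the two profiles. In particular, $\gamma_\theta\ge g_\theta(\mu)$.

*Proof.* Action $a$ beats $a'$ exactly when the triple of differences in follower utility, leader utility, and priority is lexicographically positive. This triple is affine in $x$, and lexicographically positive vectors form a convex set. This proves item 1. For item 2, take $a=b_\theta(x)$. Let $A$ be the types that play $a$ at $x$ but not at $y$, and let $B$ be those that play it at $y$ but not at $x$. ∎

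An *envelope* is a nondecreasing function $\phi:[0,1]\to[0,1]$ with $\phi(\epsilon)\ge\epsilon$. A game *satisfies $\phi$* if $\mu_\theta\le\phi(\gamma_\theta)$ for all $\theta$. In words, types that are hard to see are also unlikely. We will show that the minimax regret over these games is, up to $\Lambda$,

$$\Phi_T(\phi):=\sup_{0<\epsilon\le1}\ \phi(\epsilon)\min\{T,\ L/\epsilon^2\}.$$

A random prior is *$\sigma$-smooth*, for $\sigma\le1$, if $\Pr[|\mu(A)-\mu(B)|\le\epsilon]\le\epsilon/\sigma$ for all $\epsilon>0$ and all disjoint $A,B$ with $A\ne\emptyset$. For example, normalizing independent weights in $[0,1]$ with densities at most $\kappa$ gives $\sigma=1/(2\kappa K)$. In this model the payoffs are fixed before the prior is drawn.

## 3 Negative Results With Action Feedback

Let $s(\mu):=1-\max_\theta\mu_\theta$, and let $c>0$ be a small absolute constant. The results of this section use $m=2$ and $n=3$. They extend to larger games by duplicating actions.

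**Theorem 3.1.** Let $L\ge24$, and fix any algorithm.

1. For every prior $\mu$, even one known to the algorithm, and every type $\theta$, some game with prior $\mu$ has
$$R_T\ge c\,\mu_\theta\min\{T,\ 2^{L/4},\ s(\mu)L/g_\theta(\mu)^2\}.$$
The last term is infinite if $g_\theta(\mu)=0$.
2. If $T\le2^{L/4}$, then for every envelope $\phi$, some game with at most four types satisfies $\phi$ and has $R_T\ge c\,\Phi_T(\phi)$.

In the hard games, two sets of types $A$ and $B$ play the leader's favorite action on a tiny interval and exchange their other actions across it. Each round then reveals only about $(\mu(A)-\mu(B))^2$ bits on the location of the interval.

A leader who cannot exclude a near tie must also keep exploring commitments that look bad. This gives the next result.

**Theorem 3.2.** Let $K=3$ and $L\ge24+4\log_2T$.

1. For every $\sigma\le1/16$ there is a $\sigma$-smooth prior such that every algorithm has $\mathbb E_\mu[R_T]\ge c\min\{T,(T/\sigma)^{2/3}\}$ for some payoffs.
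2. For any constant $k<4$, no algorithm guarantees $R_T\le\mathrm{poly}(L)\,(\sqrt T+g(\mu)^{-k})$ for all such games and horizons.

Both theorems are proved in Appendix A.

## 4 No-Regret With Action Feedback

Let $W:=\max\{2^{2mL},T\}$. A *region* is a nonempty subset of $\Delta$ defined by constraints $\langle w,x\rangle=0$ or $\langle w,x\rangle>0$, including one for each coordinate, where every $w$ is an integer vector with $\|w\|_\infty\le W$. A region is a relatively open polytope, and its *vertices* are those of its closure. Regions may have any dimension, so we do not need the assumption of Bollini et al. (2026) that an optimum lies in a best-response polytope of positive volume.

The algorithm maintains a family of disjoint regions and stops when the $T$ rounds are over.

**Algorithm 1** (input: an envelope $\phi$)

1. Let $\mathcal X_1$ consist of the relative interiors of the nonempty faces of $\Delta$.
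2. For $h=1,2,\dots$:
   - set $\epsilon_h:=2^{-h}$ and $\eta_h:=(K+n)\phi(\epsilon_h)$;
   - $\mathcal Y_h\leftarrow$ `Find-Partition`$(\mathcal X_h,\epsilon_h)$;
   - $\mathcal X_{h+1}\leftarrow$ `Prune`$(\mathcal Y_h,\epsilon_h,\eta_h)$.

All play goes through `Estimate`$(x,\epsilon)$, which commits to $x$ for $\lceil8\epsilon^{-2}\ln(2nT^2)\rceil$ rounds and returns the empirical response distribution. The *clean event* is that every completed call is within $\epsilon/4$ of $p(x)$ in the sup norm. By Hoeffding's inequality and a union bound over at most $T$ calls, it has probability at least $1-1/T$.

### 4.1 The `Find-Hyperplanes` Procedure

Set

$$U:=(mW)^m,\qquad Z:=2m^2W^2U^2+1,\qquad D:=\lceil2m\log_2Z\rceil=O(m^3L+m^2\log T).$$

For a nonzero vector $y\ge0$, write $\bar y:=y/\|y\|_1$. Represent each vertex of a region $C$ by the primitive nonnegative integer vector on its ray. By Cramer's rule, its entries are at most $U$. Choose, by a fixed rule, vertices $v^1,\dots,v^k$ that form a basis of the linear span of $C$, and let

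$$z:=\sum_{i=1}^kZ^{i-1}v^i.$$

Then $\bar z\in C$. The *path* to a vertex $v$ is $x_v(t):=\overline{(1-t)z+tv}$ for $t\in[0,1)$. It traces the half-open segment from $\bar z$ to $\bar v$, which lies in $C$. The point $z$ is chosen so that distinct candidate hyperplanes cross a path at well-separated times.

**Algorithm 2:** `Find-Hyperplanes`$(C,\epsilon)$

For every vertex $v$ of $C$, examine the interval $[0,1-2^{-D}]$. To examine $[t,t']$:

1. Call `Estimate` at $x_v(t)$ and at $x_v(t')$.
2. If the two estimates are within $\epsilon/2$ in the sup norm, discard the interval.
3. Otherwise, if $t'-t\ge2^{-D}$, examine both halves.
4. Otherwise, output an integer vector $w$ with $\|w\|_\infty\le W$ such that $\langle w,\cdot\rangle$ has different signs at the two points, if one exists.

Two forms are *proportional on $C$* if they agree on $C$ up to a nonzero factor.

**Lemma 4.1.** On the clean event, Algorithm 2 calls `Estimate` at most $4KnD$ times per vertex. Moreover:

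1. Every output has nonconstant sign on $C$ and is proportional on $C$ to a separating form.
2. Suppose that $\|p(x)-p(y)\|_\infty>\epsilon$ whenever $x,y$ lie on a common path and $b_\theta(x)\ne b_\theta(y)$. This holds, in particular, if $\gamma_\theta>\epsilon$. If $b_\theta$ is not constant on $C$, then some output is proportional on $C$ to a form of $\theta$.

### 4.2 The `Find-Partition` Procedure

**Algorithm 3:** `Find-Partition`$(\mathcal X_h,\epsilon_h)$

Put the regions of $\mathcal X_h$ in a queue. While the queue is nonempty, remove a region $C$ and run `Find-Hyperplanes`$(C,\epsilon_h)$.

- If there is an output, split $C$ by the sign of one output $w$, and add the nonempty pieces to the queue.
- Otherwise, add $C$ to $\mathcal Y_h$ and let $\hat p:=$ `Estimate`$(\bar z,\epsilon_h)$. Let $\hat u_C$ be the linear function $\sum_a\hat p_a\,u^{\mathrm L}(\cdot,a)$, with each coefficient rounded down to a multiple of $\epsilon_h$.

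**Lemma 4.2.** On the clean event, epoch $h$ lasts at most $\Lambda L/\epsilon_h^2$ rounds. If the game satisfies $\phi$, then $|\hat u_C(x)-u^{\mathrm L}(x)|\le\eta_h$ for all $C\in\mathcal Y_h$ and $x\in C$.

### 4.3 The `Prune` Procedure

**Algorithm 4:** `Prune`$(\mathcal Y_h,\epsilon_h,\eta_h)$

1. Let $V:=\max_{C\in\mathcal Y_h}\sup_{x\in C}\hat u_C(x)$.
2. Let $\tau$ be the largest multiple of $\epsilon_h$ strictly below $V-2\eta_h$.
3. Return the nonempty sets $\{x\in C:\hat u_C(x)>\tau\}$, for $C\in\mathcal Y_h$.

These sets are regions. If $\tau<0$, the new constraint is vacuous. Otherwise it reads $\langle w,x\rangle>0$ for an integer vector with $\|w\|_\infty\le1/\epsilon_h$. A completed epoch takes at least $\epsilon_h^{-2}$ rounds, so $1/\epsilon_h\le T\le W$. The same observation shows that there are $H\le1+\log_4T$ epochs.

**Lemma 4.3.** Suppose that the game satisfies $\phi$ and the clean event holds. Then some region of $\mathcal X_{h+1}$ contains an optimal commitment, and every commitment in a region of $\mathcal X_{h+1}$ is $5\eta_h$-optimal.

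The three lemmas are proved in Appendix B.

### 4.4 Theoretical Guarantees

**Theorem 4.4.** On every game that satisfies $\phi$, Algorithm 1 has regret $R_T\le\Lambda\,\Phi_T(\phi)$.

*Proof.* Work on the clean event, whose complement contributes at most $1$ to the regret. Every commitment played in epoch $h$ lies in a region of $\mathcal X_h$. By Lemma 4.3 it loses at most $5(K+n)\phi(2\epsilon_h)$. This also holds for $h=1$, because $\phi(1)=1$. By Lemma 4.2,

$$R_T\le1+\sum_{h\le H}5(K+n)\,\phi(2\epsilon_h)\min\{T,\ \Lambda L/\epsilon_h^2\}\le1+20(K+n)H\Lambda\,\Phi_T(\phi).$$

Since $\Phi_T(\phi)\ge1$, the claim follows. ∎

By Theorem 3.1(2), this is optimal up to $\Lambda$ for every envelope when $L\gtrsim\log T$. For constant $m$ and efficiently computable $\phi$, the running time is polynomial in $T$ and the instance size. Indeed, step 4 of Algorithm 2 amounts to two integer programs in $m$ variables, which are solvable in polynomial time for constant $m$ (Lenstra, 1983).

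We now choose the envelope. For $\epsilon_0\in(0,1]$, let $\phi(\epsilon)=\epsilon$ if $\epsilon\le\epsilon_0$, and $\phi(\epsilon)=1$ otherwise. Every game with $\gamma>\epsilon_0$ satisfies $\phi$. Since $\epsilon\min\{T,L/\epsilon^2\}\le\sqrt{LT}$, Theorem 4.4 gives

$$R_T\le\Lambda\big(\sqrt{LT}+L/\epsilon_0^2\big)\qquad\text{whenever }\gamma>\epsilon_0.\tag{1}$$

In the next two proofs we assume $L\le T$, as the bounds are trivial otherwise.

**Corollary 4.5 (no knowledge of the prior).** With an envelope that depends only on $L$ and $T$, Algorithm 1 guarantees, on every game,

$$R_T\le\Lambda\sqrt{LT}+L/\gamma^4\le\Lambda\sqrt{LT}+L/g(\mu)^4.$$

*Proof.* Take $\epsilon_0=(L/T)^{1/4}$. If $\gamma>\epsilon_0$, apply (1). Otherwise $R_T\le T\le L/\gamma^4$. Finally, $\gamma\ge g(\mu)$ by Lemma 2.1. ∎

Together with Theorem 3.1(1), this proves the dichotomy: regret $\mathrm{poly}(L)\cdot\widetilde O(\sqrt T)$ is attainable on all games with prior $\mu$ if and only if $\mu$ has distinct subset sums.

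**Corollary 4.6 (smoothed priors).** With an envelope that depends only on $L,T,\sigma$, Algorithm 1 guarantees $\mathbb E_\mu[R_T]\le\Lambda L^{1/3}(T/\sigma)^{2/3}$ for all payoffs and every $\sigma$-smooth prior.

*Proof.* The payoffs determine at most $M$ profiles, independently of $\mu$. Lemma 2.1(2) and a union bound over pairs of profiles give $\Pr[\gamma\le\epsilon_0]\le M^2\epsilon_0/\sigma$. By (1),

$$\mathbb E_\mu[R_T]\le\Lambda\big(\sqrt{LT}+L/\epsilon_0^2\big)+TM^2\epsilon_0/\sigma.$$

Take $\epsilon_0=(L\sigma/T)^{1/3}$. ∎

**Corollary 4.7 (each prior).** Let $R_T^\star(\mu)$ be the minimax regret over games with prior $\mu$. If $n\ge3$ and $L\ge\max\{24,4\log_2T\}$, then

$$c\,s(\mu)\,\Gamma_T(\mu)\le R_T^\star(\mu)\le\Lambda\big(\Gamma_T(\mu)+\sqrt{LT}\big).$$

*Proof.* The lower bound is Theorem 3.1(1). For the upper bound, let $\phi(\epsilon)$ be the largest of $\epsilon$ and the probabilities $\mu_\theta$ with $g_\theta(\mu)\le\epsilon$. By Lemma 2.1, every game with prior $\mu$ satisfies $\phi$. Moreover, $\Phi_T(\phi)\le\max\{\Gamma_T(\mu),\sqrt{LT}\}$. ∎

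**On the tightness of the bounds.** Theorem 3.2 shows that the exponent $4$ in Corollary 4.5, and the exponents of $T$ and $\sigma$ in Corollary 4.6, cannot be improved. We do not determine the optimal factor $\Lambda$. Here it multiplies $\sqrt T$, whereas under type feedback Bollini et al. (2026) confine the exponential dependence on $m$ to a lower-order term.

## 5 Extensions

Our bounds can be made polynomial in $m$ when the follower has few actions. For this result we adopt the assumption of Bollini et al. (2026): for some optimal $x^\star$, the commitments $x$ at which each $b_\theta(x^\star)$ is a best response of $\theta$ form a set of positive volume.

**Theorem 5.1.** Under this assumption (holding almost surely, in the smoothed case), there are algorithms that achieve the bounds of Corollaries 4.5 and 4.6 with $\Lambda$ replaced by $\Lambda':=(Kmn\log T)^{O(n^2)}$.

These algorithms are not computationally efficient. Computing an optimal commitment is NP-hard already for $n=2$ (Conitzer and Sandholm, 2006).

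Priors with ties, such as the uniform one, become learnable with very little extra feedback.

**Theorem 5.2.** Suppose that in each round the leader also sees a bit, which equals $1$ with an unknown probability $q_\theta$ when the type is $\theta$. Let the $q_\theta$ be drawn once, independently, with densities at most $\kappa$. For every $\delta\in(0,1)$ there is an algorithm such that, for all payoffs and every prior, $R_T\le\Lambda\kappa\delta^{-1}\sqrt{LT}$ with probability at least $1-\delta$ over $q$.

Both theorems are proved in Appendix C.

## A Proofs Omitted From Section 3

**Building the instances.** Identify a commitment with the probability $x\in[0,1]$ of the first leader action. Let $J:=2^{\lfloor L/2\rfloor-4}\ge2^8$. For $i=1,\dots,J$, define the disjoint intervals

$$I_i=[\alpha_i,\beta_i],\qquad\alpha_i:=\frac12+\frac{2i-2}{4J},\qquad\beta_i:=\alpha_i+\frac1{4J}.$$

Given a partition $A,B,S_1,S_2$ of the types and $\lambda\in\{0,1/4\}$, the game $G_i$ has follower actions $a_1,a_2,a^\star$ and the following payoffs.

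- The leader gets $1$ from $a^\star$ and $\lambda(1-x)$ from the other actions.
- A type in $A$ gets $(1+\alpha_i-x)/2$ from $a_1$, $(1+x-\beta_i)/2$ from $a_2$, and $1/2$ from $a^\star$.
- A type in $B$ has the same payoffs with $a_1$ and $a_2$ exchanged.
- A type in $S_j$ gets $1$ from $a_j$ and $0$ otherwise.

All payoffs are multiples of $1/(8J)$ in $[0,1]$, so they take at most $L$ bits. Types in $A\cup B$ play $a^\star$ exactly on $I_i$. To the left of $I_i$, types in $A$ play $a_1$ and types in $B$ play $a_2$. To the right, they do the opposite.

We use the bound $\mathrm{KL}(\mathrm{Ber}(r)\|\mathrm{Ber}(r'))\le(r-r')^2/(r'(1-r'))$.

**Proof of Theorem 3.1.** Fix disjoint $A,B$ with $A\ne\emptyset$, and let $d:=|\mu(A)-\mu(B)|$ and $s:=s(\mu)$. We may assume $s>0$. Take $\lambda=0$, and split the other types greedily so that $|\mu(S_1)-\mu(S_2)|\le1-s$. We claim that some $G_i$ has

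$$R_T=\Omega\big(\mu(A\cup B)\min\{T,\ 2^{L/4},\ sL/d^2\}\big).\tag{2}$$

Consider a reference environment that answers every commitment with $a_1$ with probability $r:=\mu(A\cup B)/2+\mu(S_1)$, and with $a_2$ otherwise. Since $|2r-1|\le1-s$, we have $r(1-r)\ge s/4$. Outside $I_i$, the probability of $a_1$ in $G_i$ is $r\pm d/2$. Each such answer therefore has divergence at most $d^2/s$ from the reference answer.

Modify $G_i$ so that it answers like the reference on $I_i$. This does not change the law of the first round in which $I_i$ is played. Let

$$T_0:=\min\Big\{T,\ \lfloor\sqrt J\rfloor,\ 1+\Big\lfloor\frac{s\ln J}{8d^2}\Big\rfloor\Big\}.$$

Draw $i$ uniformly. Let $P$ and $Q$ be the laws of $(i,x_1,\dots,x_{T_0})$ under the modified $G_i$ and under the reference, respectively. These commitments depend on $T_0-1$ answers, so the chain rule gives $\mathrm{KL}(P\|Q)\le(\ln J)/8$.

Let $F$ be the event that one of these commitments lies in $I_i$. Under $Q$ they are independent of $i$, so $Q(F)\le T_0/J\le J^{-1/2}$. Fano's inequality, in the form $P(F)\ln(1/Q(F))\le\mathrm{KL}(P\|Q)+\ln2$, yields

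$$P(F)\le\frac14+\frac2{\log_2J}\le\frac12.$$

Every round outside $I_i$ loses $\mu(A\cup B)$. So some $G_i$ has regret at least $\mu(A\cup B)T_0/2$, which proves (2). Item 1 follows by choosing $A,B$ that attain $g_\theta(\mu)$.

For item 2, it suffices to consider $\epsilon\le1/4$, since this reduces the supremum in $\Phi_T(\phi)$ by a factor of at most $4$. Let $\rho:=\min\{\phi(\epsilon),1/4\}$, so that $\rho\ge\epsilon$ and $\rho\ge\phi(\epsilon)/4$. Let $A$ and $B$ be single types with probabilities $\rho$ and $\rho-\epsilon$, taking $B=\emptyset$ if $\rho=\epsilon$. Divide the remaining probability equally between two more types. Then $s\ge1/2$ and $d=\epsilon$.

In each $G_i$, the types in $A\cup B$ have gap at least $\epsilon$ and probability at most $\phi(\epsilon)$. The other types never change their action. Hence $G_i$ satisfies $\phi$, and (2) gives regret $\Omega(\phi(\epsilon)\min\{T,L/\epsilon^2\})$. ∎

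**Proof of Theorem 3.2.** Take $A=\{1\}$, $B=\{2\}$, $S_1=\{3\}$, and $\lambda=1/4$. Note that $J\ge4T$. Let $G_0$ have the same leader payoffs, with types $1$ and $3$ always playing $a_1$ and type $2$ always playing $a_2$. The feedback and the regret in $G_0$ depend on the prior only through $\mu_2$. Write $R^0(\mu_2)$ for this regret.

Call a round *risky* if $x_t\ge1/2$. In $G_0$, a risky round loses at least $1/8$.

*Claim.* Let $1\le E\le T$ be an integer, and let $\mu_1,\mu_2\in[1/4,3/8]$ satisfy $|\mu_1-\mu_2|\le1/(8\sqrt E)$. Then the regret on $G_i$, averaged over $i=1,\dots,J$, is at least

$$\frac T4\Big(\frac12-\frac{8R^0(\mu_2)}E\Big).$$

To prove it, let $F_i$ be the event that there are at most $E$ risky rounds and that none of them plays in $I_i$. By Markov's inequality, the probability of $F_i$ in $G_0$, averaged over $i$, is at least $1-8R^0(\mu_2)/E-E/J\ge3/4-8R^0(\mu_2)/E$.

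Non-risky rounds have the same feedback law in $G_0$ and $G_i$. Modify $G_i$ so that it answers like $G_0$ on $I_i$, and in all rounds after the $E$-th risky one. This does not change the probability of $F_i$. The modified game differs from $G_0$ in at most $E$ answers, in which $a_2$ has probability $\mu_1$ instead of $\mu_2$. The total divergence is therefore at most $E(\mu_1-\mu_2)^2\cdot16/3\le1/12$.

By Pinsker's inequality, the probabilities of $F_i$ in $G_0$ and $G_i$ differ by less than $1/4$. In $G_i$ we have $\mathrm{OPT}\ge1/2$, while commitments outside $I_i$ earn at most $1/4$. So the loss on $F_i$ is at least $T/4$, and the claim follows.

*Item 1.* Draw $\mu_1,\mu_2$ independently and uniformly from $[1/4,1/4+2\sigma]$, and let $\mu_3:=1-\mu_1-\mu_2$. For disjoint $A',B'$ with $A'\ne\emptyset$, the difference $\mu(A')-\mu(B')$ either equals $1$ or has density at most $1/(2\sigma)$. So this prior is $\sigma$-smooth.

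Let $E:=\min\{T,\lfloor(T/\sigma)^{2/3}\rfloor\}$. If $\mathbb E[R^0(\mu_2)]>E/32$, then $G_0$ proves the bound. Otherwise, note that for every $\mu_2$ the hypothesis of the claim holds with conditional probability at least $\min\{1,1/(16\sigma\sqrt E)\}$. Since regret is nonnegative, some $G_i$ has expected regret at least

$$\frac T{16}\min\Big\{1,\frac1{16\sigma\sqrt E}\Big\}=\Omega\big(\min\{T,(T/\sigma)^{2/3}\}\big).$$

*Item 2.* Suppose that such an algorithm exists. Let $T$ be large and $L:=\lceil24+4\log_2T\rceil$. Its guarantee on $G_0$ with prior $(1/7,2/7,4/7)$ gives $R^0(2/7)\le E/32$ for an integer $E=\widetilde\Theta(\sqrt T)$.

Let $\epsilon:=1/(8\sqrt E)$ and $\mu:=(2/7+\epsilon,\ 2/7,\ 3/7-\epsilon)$. For large $T$ we have $g(\mu)=\epsilon=\widetilde\Theta(T^{-1/4})$, so the guaranteed regret under $\mu$ is $o(T)$. But the claim gives regret at least $T/16$ on some $G_i$, a contradiction. ∎

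## B Proofs Omitted From Section 4

Call an integer vector $w$ with $\|w\|_\infty\le W$ a *candidate*. All separating forms are given by candidates. A *crossing time* of $w$ on the path $x_v$ is a $t\in[0,1)$ with $\langle w,x_v(t)\rangle=0$.

**Lemma B.1.** Fix a region $C$ and a vertex $v$, and consider candidates that do not vanish identically on $C$.

1. None has a crossing time in $[1-2^{-D},1)$.
2. If two of them have crossing times at distance less than $2^{-D}$, then they are proportional on $C$.

*Proof.* We first show that an integer vector $f$ with $\|f\|_\infty\le2mW^2U$ and $\langle f,z\rangle=0$ vanishes on $C$. The integers $\langle f,v^i\rangle$ have absolute value less than $Z$, and $\sum_iZ^{i-1}\langle f,v^i\rangle=0$. Reducing modulo $Z$ shows that the first of them is zero. Dividing by $Z$ and repeating shows that all are zero. Since the $v^i$ span $C$, the vector $f$ vanishes on $C$.

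In particular, $\langle w,z\rangle\ne0$ for each candidate $w$ under consideration. Its only possible crossing time is $\langle w,z\rangle/\langle w,z-v\rangle$. This is a fraction whose denominator is at most $mW\cdot mZ^{m-1}U<Z^m$ in absolute value. A crossing time is therefore at distance more than $Z^{-m}>2^{-D}$ from $1$, which proves item 1. Likewise, distinct crossing times differ by more than $Z^{-2m}\ge2^{-D}$.

For item 2, the candidates $w,w'$ must thus have the same crossing time $t<1$. As $\langle w,z\rangle$ and $\langle w',z\rangle$ are nonzero, so are $\langle w,v\rangle$ and $\langle w',v\rangle$. Let

$$f:=\langle w',v\rangle\,w-\langle w,v\rangle\,w'.$$

This vector is orthogonal to $v$ and to $(1-t)z+tv$, and hence to $z$. Its entries are at most $2mW^2U$ in absolute value. So $f$ vanishes on $C$, which means that $w$ and $w'$ are proportional on $C$. ∎

**Proof of Lemma 4.1.** On the clean event, an interval is discarded whenever the profiles at its endpoints agree. By Lemma 2.1(1), each type changes its action at most $n-1$ times along a path. So at each depth of the recursion, at most $K(n-1)$ intervals survive step 2. Intervals are halved only at depths $0,\dots,D-1$. Hence at most $1+2K(n-1)D\le2KnD$ intervals are examined per vertex, with two calls each.

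*Item 1.* Consider an interval that reaches step 4. The profiles at its endpoints differ, so some separating form $w^\star$ has different signs there. In particular, the procedure finds an output $w$. Neither $w$ nor $w^\star$ vanishes identically on $C$, and both have a crossing time in the interval, whose length is less than $2^{-D}$. By Lemma B.1(2), they are proportional on $C$.

*Item 2.* Let $a:=b_\theta(\bar z)$. We first show that $b_\theta(x_v(1-2^{-D}))\ne a$ for some vertex $v$.

Suppose not. By convexity, $\theta$ plays $a$ on every path up to time $1-2^{-D}$. By Lemma B.1(1), no separating form changes sign after that time. So $\theta$ plays $a$ at $\lambda\bar z+(1-\lambda)\bar v$ for every vertex $v$ and every $\lambda\in(0,1]$.

Since $C$ is relatively open, each $x\in C$ equals $\lambda\bar z+(1-\lambda)y$ for some $\lambda\in(0,1]$ and some $y$ in the closure of $C$. Writing $y$ as a convex combination of vertices expresses $x$ as a convex combination of the points $\lambda\bar z+(1-\lambda)\bar v$. Thus $b_\theta(x)=a$, contradicting the assumption that $b_\theta$ is not constant on $C$.

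Fix such a vertex $v$. If $b_\theta$ differs at the endpoints of an examined interval, then the response distributions there differ by more than $\epsilon$. The estimates differ by more than $\epsilon/2$, so the interval is not discarded. If it is halved, $b_\theta$ also differs at the endpoints of one half. Hence some such interval reaches step 4. A form of $\theta$ has different signs at its endpoints, and it can serve as $w^\star$ in the proof of item 1. ∎

**Proof of Lemma 4.2.** Throughout the execution, each sign class meets at most one current region. This holds initially, because the coordinates are separating forms. Splitting preserves it by Lemma 4.1(1), and pruning only shrinks regions. So there are never more than $M$ regions.

Each split increases the number of regions. An epoch therefore has at most $M$ splits, and at most $2M$ calls to `Find-Hyperplanes`.

After a split, the separating form involved has constant sign on all descendants of the region. A region thus has at most $m+N+H$ constraints, and at most $(m+N+H)^{m-1}$ vertices. By Lemma 4.1, the length of epoch $h$ is at most

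$$2M\big((m+N+H)^{m-1}\cdot4KnD+1\big)\big\lceil8\epsilon_h^{-2}\ln(2nT^2)\big\rceil\le\Lambda L/\epsilon_h^2.$$

Now let $C\in\mathcal Y_h$ and $x\in C$. The call on $C$ had no output. By Lemma 4.1(2), every type with $\gamma_\theta>\epsilon_h$ plays the same action at $x$ and at $\bar z$. Every other type has $\mu_\theta\le\phi(\gamma_\theta)\le\phi(\epsilon_h)$. Hence

$$\Big|u^{\mathrm L}(x)-\sum_ap_a(\bar z)\,u^{\mathrm L}(x,a)\Big|\le K\phi(\epsilon_h).$$

Estimation adds an error of at most $n\epsilon_h/4$, and rounding adds at most $\epsilon_h$. Since $n\ge2$ and $\epsilon_h\le\phi(\epsilon_h)$, the total is at most $\eta_h$. ∎

**Proof of Lemma 4.3.** Fix an optimal commitment $x^\star$. By induction on $h$, it lies in a region of $\mathcal X_h$, and hence in some $C^\star\in\mathcal Y_h$. Lemma 4.2 then gives $|V-\mathrm{OPT}|\le\eta_h$. Therefore

$$\hat u_{C^\star}(x^\star)\ge\mathrm{OPT}-\eta_h\ge V-2\eta_h>\tau,$$

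so $x^\star$ is kept. Any commitment $x$ that is kept satisfies

$$u^{\mathrm L}(x)>\tau-\eta_h\ge V-3\eta_h-\epsilon_h\ge\mathrm{OPT}-5\eta_h.\qquad∎$$

## C Proofs Omitted From Section 5

**Proof of Theorem 5.1.** Fix $\epsilon_0\in(0,1]$. The algorithm has two phases, which we analyze on the clean event.

*First phase.* Maintain a set $\mathcal H$ of hyperplanes, initially empty. A *test region* is a nonempty intersection of the relative interior of $\Delta$ with at most $n^2$ open half-spaces bounded by members of $\mathcal H$. Run `Find-Hyperplanes`$(C,\epsilon_0)$ once on each test region, adding the hyperplanes of all outputs to $\mathcal H$, until no untreated test region remains.

Test regions are full-dimensional. By Lemma 4.1(1), each member of $\mathcal H$ is therefore the zero set of a separating form. So there are at most $(2N+1)^{n^2}$ test regions, each with at most $\binom{m+n^2}{m-1}\le(m+n^2)^{n^2+1}$ vertices. The phase lasts at most $\Lambda'L/\epsilon_0^2$ rounds.

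Consider the paths of all test regions that can be built from separating forms. They depend on the payoffs but not on $\mu$, and each carries at most $Kn$ profiles. Call $\mu$ *good* if any two different profiles on a common path have response distributions at distance more than $\epsilon_0$. The prior is good whenever $\gamma>\epsilon_0$. By Lemma 2.1(2) and a union bound, a $\sigma$-smooth prior is good with probability at least $1-\Lambda'\epsilon_0/\sigma$.

Suppose that $\mu$ is good. Let $\mathcal H_\theta$ be the members of the final set $\mathcal H$ that are zero sets of forms of $\theta$. Since $|\mathcal H_\theta|\le n^2$, each open cell into which $\mathcal H_\theta$ divides the relative interior of $\Delta$ is a test region. The response $b_\theta$ is constant on each such cell. Otherwise, by Lemma 4.1, the first phase would have found a member of $\mathcal H_\theta$ that cuts the cell.

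*Second phase.* Let $X$ be the set of points in the relative interior of $\Delta$ that lie on no member of $\mathcal H$. By the previous paragraph, on $X$ the function $u^{\mathrm L}$ is a linear combination of the known features $x\mapsto x_i\mathbf 1[x\in C]$, where $i$ ranges over leader actions and $C$ over test regions. There are $d\le\Lambda'$ features.

On the positive-volume polytope in the assumption, the tie-breaking rule gives $u^{\mathrm L}(x)\ge\sum_\theta\mu_\theta u^{\mathrm L}(x,b_\theta(x^\star))$. The right side is continuous and equals $\mathrm{OPT}$ at $x^\star$. Hence $\sup_Xu^{\mathrm L}=\mathrm{OPT}$.

For every open cell of $\mathcal H$ and each of its vertices, choose a point of the cell within $\ell_1$-distance $1/T$ of that vertex. On each cell $u^{\mathrm L}$ is linear with coefficients in $[0,1]$, so this finite set contains a $(1/T)$-optimal commitment.

Dani et al. (2008) give an algorithm with expected regret $\widetilde O(d\sqrt T)$ for any compact set of arms in $\mathbb R^d$ whose rewards are bounded and have means linear in the arm. Run it on the chosen points, with reward $u^{\mathrm L}(x_t,b_{\theta_t}(x_t))$.

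For a good prior, the total regret is at most $\Lambda'(\sqrt T+L/\epsilon_0^2)$. This is the analogue of (1), and the choices of $\epsilon_0$ in Corollaries 4.5 and 4.6 complete the proof. ∎

**Proof of Theorem 5.2.** We encode the bit in a game with action feedback. Its types are the pairs $(\theta,1)$ and $(\theta,0)$, with probabilities $\mu_\theta q_\theta$ and $\mu_\theta(1-q_\theta)$. Its follower actions are the pairs $(a,j)$ with $j\in\{0,1\}$. Type $(\theta,j)$ gets $(1+u^{\mathrm F}_\theta(\cdot,a))/2$ from $(a,j)$, and $0$ from actions that carry the other bit. The leader's payoffs ignore the bit. The new game has bit-complexity $O(L)$ and reproduces the original utilities and feedback.

Fix two profiles of the original game and a type $\theta$ that plays $a$ in the first but not in the second. With $A\ni\theta$ and $B$ as in Lemma 2.1(2), the probabilities of observing $(a,1)$ under the two profiles differ by

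$$\sum_{\theta'\in A}\mu_{\theta'}q_{\theta'}-\sum_{\theta'\in B}\mu_{\theta'}q_{\theta'}.$$

Let $\chi:=2\kappa KM^2/\delta$. Conditionally on all $q_{\theta'}$ with $\theta'\ne\theta$, this difference has density at most $\kappa/\mu_\theta$. Its absolute value is therefore at most $\mu_\theta/\chi$ with probability at most $2\kappa/\chi$.

Take a union bound over the at most $KM^2$ choices of the type and the two profiles. With probability at least $1-\delta$, every type $(\theta,j)$ has gap at least $\mu_\theta/\chi$. The new game then satisfies the envelope $\phi(\epsilon)=\min\{1,\chi\epsilon\}$, for which $\Phi_T(\phi)=O(\chi\sqrt{LT})$. Theorem 4.4 gives the bound. ∎
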